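\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\qm}[2]{\widetilde{M}_{#1}^{\leq #2}}
\newcommand{\sldz}{\mathrm{SL}(2,\Z)}
\DeclareMathOperator{\De}{D}
\DeclareMathOperator{\ord}{ord}
\title[Exact multiplicity estimates]{Exact multiplicity estimates for linear differential systems and quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that, at an ordinary point or a non-resonant simple pole of any linear differential system over $\C(t)$, Shidlovskii's lemma holds without any error term for a positive proportion of the degrees. Equivalently, a positive proportion of the diagonal Hermite--Pad\'e indices are normal. For quasimodular forms, the method shows in every depth that the Kaneko--Koike conjecture on extremal forms holds for a positive proportion of the weights as soon as it holds for one weight. We prove this conclusion unconditionally up to depth $12$.
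\end{abstract}
\maketitle

\section*{Introduction}
Martin and Royer \cite{MR} constructed Rankin-Cohen brackets which preserve the depth of quasimodular forms. From them they obtained the identities of Chazy, Niebur and van der Pol, by placing a bracket in a small space and computing its first Fourier coefficients. This raises the question of how many coefficients determine a form of given weight and depth. Kaneko and Koike \cite{KK} conjectured that the dimension of the space is always enough.

Since the first bracket with $\Delta$ preserves the depth, the forms of bounded depth are governed by a linear differential system. We study the question for all such systems, and then return to quasimodular forms.

Let $\theta=t\,\mathrm{d}/\mathrm{d}t$ and let $f$ be a column vector of power series $f_1,\dotsc,f_n$ in $\C[[t]]$. We make the following hypothesis.
\begin{itemize}
\item[(H)] The $f_i$ are linearly independent over $\C(t)$, and $\theta f=Af$ for a matrix $A$ with entries in $\C(t)$ which has no pole at $0$ and such that no eigenvalue of $A(0)$ is a positive integer.
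\end{itemize}
The condition on $A$ holds at an ordinary point, where $A(0)=0$. It also holds when $A(0)$ is nilpotent.

For $\dd=(d_1,\dotsc,d_n)\in\N^n$, the space
\[
V(\dd)=\{P_1f_1+\dotsb+P_nf_n\colon P_i\in\C[t],\ \deg P_i<d_i\}
\]
has dimension $|\dd|=d_1+\dotsb+d_n$. The \emph{excess} $e(\dd)$ is the least integer $c\geq0$ such that every nonzero element of $V(\dd)$ vanishes at $0$ to order less than $|\dd|+c$. For $\dd\neq0$, the largest order of vanishing in $V(\dd)$ is therefore $|\dd|-1+e(\dd)$. The index $\dd$ is \emph{normal} if $e(\dd)=0$. We write $\un=(1,\dotsc,1)$. A set of integers is \emph{negligible} if its upper Banach density is zero, and ``almost all'' means all outside a negligible set.

\begin{thm}\label{thm:normal}
Assume \textup{(H)}. There is an integer $M\geq1$ such that, for almost all positive multiples $d$ of $M$,
\[
\ord_{t=0}(P_1f_1+\dotsb+P_nf_n)\leq nd-1
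\]
whenever the $P_i$ are polynomials of degree less than $d$, not all zero.
\end{thm}

By linear algebra, the bound is attained. Shidlovskii's lemma \cite{Sh,BB} gives $nd+C$, with a constant depending on the system. Normality is classical for exponentials and for certain hypergeometric systems, where explicit formulas are available \cite{Ma,Ne}. It is also known for Nikishin systems, where one can use positivity \cite{FL}. Theorem~\ref{thm:normal} needs neither. It is the case $\dd=0$ of the next result, since $e(0)=0$.

\begin{thm}\label{thm:period}
Assume \textup{(H)} and let $\dd\in\N^n$. There is a periodic function $\varepsilon\colon\N\to\N$ such that
\[
e(\dd+m\un)\geq\varepsilon(m)\quad\text{for every $m\geq0$,}
\]
with equality for almost all $m$.
\end{thm}

The point is that the inequality has no exception, not even for small $m$. A single normal index thus forces a positive proportion of normal indices.

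\begin{rem}
The modulus in theorem~\ref{thm:normal} cannot be removed. Take $n\geq2$ and $f_i=\exp(it^N)$ for $i=1,\dotsc,n$. If $d=Nb+c$ with $0<c<N$, then $t^{c-1}$ times a suitable series in $t^N$ lies in $V(d\un)$ and has order at least $c-1+N(nb+n-1)\geq nd$. So $d\un$ can be normal only if $N$ divides $d$.
\end{rem}

Our first application is valid in every depth. Put $H=E_2E_4/E_6$. The function $H/j$ generates the moments of Atkin's orthogonal polynomials \cite{KZ}.

\begin{thm}\label{thm:atkin}
Let $r\geq0$. Let $z_0$ be the cusp, or a point of the upper half-plane at which $E_4E_6\neq0$. For a set of integers $d$ of positive density, every nonzero polynomial $P(X,Y)$ with $\deg_XP<d$ and $\deg_YP\leq r$ satisfies
\[
\ord_{z_0}P(1/j,H)\leq(r+1)d-1.
\]
\end{thm}

We next consider the whole space $\qm wr$ of quasimodular forms on $\sldz$ of even weight $w$ and depth at most $r$. Let $\delta(w,r)$ be its dimension and $\nu(w,r)$ the largest order of vanishing at infinity of a nonzero element. A form of depth exactly $r$ is \emph{extremal} if its order is $\delta(w,r)-1$. The conjecture of Kaneko and Koike is that, for $2r\leq w$ and $2r\neq w-2$, an extremal form exists and is unique up to a scalar. Pellarin \cite{Pe} proved it for $r\leq4$, and bounded $\nu(w,r)-\delta(w,r)$ in terms of $r$; see also Grabner \cite{Gr}. Pellarin's Wronskian bound is no longer sharp enough when $r\geq5$, and Nakaya \cite{Na} records these depths as open. For related Sturm bounds, see \cite{Cr}.

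\begin{thm}\label{thm:qm}
Let $r\geq1$. There is a periodic function $\varepsilon_r\colon2\Z\to\N$ such that
\[
\nu(w,r)\geq\delta(w,r)-1+\varepsilon_r(w)
\]
for every even $w\geq\max(0,2r-8)$, with equality for almost all $w$.
\end{thm}

\begin{cor}\label{cor:KK}
Let $r\geq1$. The set of weights for which the Kaneko--Koike conjecture holds in depth $r$ has a density, which is rational. This density is positive as soon as the set is not empty. It is positive for every $r\leq12$.
\end{cor}

\begin{rem}
We do not prove the full conjecture. Our moduli and exceptional sets are not effective. For $r>12$, the positivity of the density is reduced to the nonvanishing of a single determinant, which we have not established in general.
\end{rem}

The proof starts from the classical fact that the remainders of successive Hermite--Pad\'e approximations satisfy differential systems of bounded degree, related by Schlesinger transformations (see \cite{Ch,MT}). We combine it with the weak dynamical Mordell--Lang theorem \cite{BGT}. We then show that the transformations can be run backwards algebraically as far as the index $0$, where normality is trivial. The closest earlier result we know is Zannier's \cite{Za}. He applied a Skolem--Mahler--Lech theorem on generalized Jacobians to prove that the degrees of the partial quotients of a hyperelliptic continued fraction are eventually periodic.

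Section~\ref{sec:over} collects the results we quote. Sections~\ref{sec:lat} and~\ref{sec:per} prove theorem~\ref{thm:period}. Section~\ref{sec:app} contains the applications.

\section{Overview}\label{sec:over}
\subsection{Quasimodular forms}
Let $q=e^{2\pi\mathrm{i}z}$ and $\De=q\,\mathrm{d}/\mathrm{d}q$. The Eisenstein series $E_2$, $E_4$, $E_6$, with constant term $1$, are algebraically independent over $\C$ and satisfy
\begin{equation}\label{eq:ram}
\De E_2=\frac{E_2^2-E_4}{12},\quad\De E_4=\frac{E_2E_4-E_6}{3},\quad\De E_6=\frac{E_2E_6-E_4^2}{2}.
\end{equation}
We have $1728\Delta=E_4^3-E_6^2$, $\De\Delta=E_2\Delta$ and $j=E_4^3/\Delta$. If $M_w$ denotes the space of modular forms of weight $w$, then
\begin{equation}\label{eq:dec}
\qm wr=\bigoplus_{a=0}^rE_2^aM_{w-2a}.
\end{equation}
From \cite[Lemma 2.2 and Theorem 2.3]{Pe} we use that $\nu(w,r)-\delta(w,r)$ is bounded for fixed $r$, and equals $-1$ if $r\leq4$.

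\subsection{Two general results}
The first is Shidlovskii's lemma \cite[Chapter 3]{Sh}, \cite{BB}.

\begin{prop}\label{prop:shid}
Let $f_1,\dotsc,f_n\in\C[[t]]$ be linearly independent over $\C(t)$ and form a solution of a linear differential system with coefficients in $\C(t)$. There is a constant $C$ such that
\[
\ord(P_1f_1+\dotsb+P_nf_n)\leq n\max_i\deg P_i+C
\]
for all polynomials $P_i$, not all zero.
\end{prop}

The upper Banach density of $S\subset\N$ is $\limsup\#(S\cap I)/\#I$, taken over intervals $I$ whose length tends to infinity. A finite union of negligible sets is negligible. The second result is due to Bell, Ghioca and Tucker \cite[Theorem 1.4]{BGT}, who also describe independent work of Favre, Gignac and Petsche.

\begin{prop}\label{prop:bgt}
Let $X$ be a Noetherian topological space, $\sigma\colon X\to X$ a continuous map, $x\in X$ and $Y\subset X$ a closed set. Then $\{m\geq0\colon\sigma^m(x)\in Y\}$ is the union of finitely many arithmetic progressions and a negligible set.
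\end{prop}

\section{Lattices of approximants}\label{sec:lat}
We assume (H) and fix $\dd\in\N^n$. Put $\OO=\C[[t]]$. For a row vector $P\in\C((t))^n$, define
\[
\nabla P=\theta P+PA,\qquad\text{so that}\qquad(\nabla P)f=\theta(Pf).
\]
For $k\geq0$, let
\[
L_k=\{P\in\OO^n\colon\ord Pf\geq k\},\qquad\Lambda_k=L_k\cap\C[t]^n=L_k\cap\C[t,t^{-1}]^n.
\]
We have $f(0)\neq0$, since otherwise the order of $f$ would be a positive integer eigenvalue of $A(0)$. Choose $v\in\OO^n$ with $vf=1$, and let $K=\{P\in\OO^n\colon Pf=0\}$. Then
\begin{equation}\label{eq:split}
L_k=K\oplus t^k\OO v,\qquad\nabla K\subset K,\qquad\nabla v\in K.
\end{equation}
Let $\alpha_1,\dotsc,\alpha_{n-1}$ be the eigenvalues of $\nabla$ on $K/tK$. This is a subspace of $\OO^n/t\OO^n$, so they are eigenvalues of $A(0)$. Hence \emph{no $\alpha_s$ is a positive integer}. By \eqref{eq:split}, the lattice $L_k$ is stable under $\nabla$, and the eigenvalues of $\nabla$ on $L_k/tL_k$ are $k,\alpha_1,\dotsc,\alpha_{n-1}$.

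The following lemma recovers all the earlier lattices from $L_k$ and $\nabla$.

\begin{lem}\label{lem:back}
Let $0\leq J\leq k$ and $\Pi_{k,J}(X)=\prod_{i=1}^J(X-k+i)$. Then
\[
L_{k-J}=\{P\in t^{-J}L_k\colon\Pi_{k,J}(\nabla)P\in L_k\}.
\]
\end{lem}
\begin{proof}
The lattices $L_k\subset L_{k-J}\subset t^{-J}L_k$ are stable under $\nabla$. The map $P\mapsto Pf$ identifies $L_{k-J}/L_k$ with $t^{k-J}\OO/t^k\OO$, and $\nabla$ with $\theta$. So $\Pi_{k,J}(\nabla)$ kills this quotient, which gives one inclusion.

By \eqref{eq:split}, the quotient $t^{-J}L_k/L_{k-J}$ is isomorphic to $t^{-J}K/K$, compatibly with $\nabla$. The eigenvalues of $\nabla$ on it are the $\alpha_s-i'$ with $1\leq i'\leq J$. If one of them were a root $k-i$ of $\Pi_{k,J}$, then $\alpha_s=k-i+i'$ would be a positive integer. So $\Pi_{k,J}(\nabla)$ is injective on this quotient, which gives the other inclusion.
\end{proof}

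We now choose bases. For a row $P$ of Laurent polynomials, put
\[
\deg_{\dd}P=\max_i(\deg P_i-d_i).
\]
If $\deg_{\dd}P=b$, the \emph{leading vector} of $P$ is formed by the coefficients of $t^{b+d_i}$ in the $P_i$. For each $k$, fix a basis $R_1,\dotsc,R_n$ of the free $\C[t]$-module $\Lambda_k$ for which the sum of the numbers $b_i=\deg_{\dd}R_i$ is minimal. Let $R$ be the matrix with rows $R_i$.

\begin{lem}\label{lem:basis}
The determinant of $R$ is a nonzero constant times $t^k$, and the $R_i$ form an $\OO$-basis of $L_k$. For $Q\in\C[t,t^{-1}]^n$ we have
\begin{equation}\label{eq:deg}
\deg_{\dd}(QR)=\max_i(\deg Q_i+b_i).
\end{equation}
The numbers $b_i-k/n$ are bounded independently of $k$.
\end{lem}
\begin{proof}
Since $f(0)\neq0$, the map $P\mapsto Pf$ induces an isomorphism $\C[t]^n/\Lambda_k\simeq\OO/t^k\OO$. This gives the determinant. The $\OO$-span of the $R_i$ lies in $L_k$, and both have codimension $k$ in $\OO^n$, so they are equal.

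The leading vectors of the $R_i$ are linearly independent. Indeed, suppose that they satisfy a relation with coefficients $\lambda_i$. Choose $h$ with $\lambda_h\neq0$ and $b_h$ maximal for this property. Replacing $R_h$ by $\sum_i\lambda_it^{b_h-b_i}R_i$ gives a basis with a smaller sum of degrees, which is impossible.

This independence gives \eqref{eq:deg}. It also gives $\deg\det R=\sum b_i+|\dd|$, that is,
\[
\sum_i(b_i-k/n)=-|\dd|.
\]
Proposition~\ref{prop:shid}, applied to $R_i$, gives $k\leq n(b_i+|\dd|)+C$. So each term of the sum is bounded below, and hence also above.
\end{proof}

Define
\[
B=(\theta R+RA)R^{-1},\qquad g=t^{-k}Rf\in\OO^n,\qquad\nabla_BQ=\theta Q+QB.
\]
Then
\begin{equation}\label{eq:gauge}
\nabla(QR)=(\nabla_BQ)R,\qquad\theta g=(B-k)g.
\end{equation}
Let $p\in\C[t]$ be a common denominator of the entries of $A$, with $p(0)\neq0$.

\begin{lem}\label{lem:bounded}
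The matrix $pB$ is polynomial, of degree bounded independently of $k$. The eigenvalues of $B(0)$ are $k,\alpha_1,\dotsc,\alpha_{n-1}$.
\end{lem}
\begin{proof}
The matrix $B$ represents $\nabla$ in a basis of the stable lattice $L_k$. So it has no pole at $0$, and $B(0)$ has the stated eigenvalues. The entries of $R^{-1}$ are Laurent polynomials, so $pB$ has no other finite pole.

By lemma~\ref{lem:basis}, the entries of $R$ and $\theta R$ have degree at most $k/n+O(1)$. By Cramer's rule, those of $R^{-1}$ have degree at most
\[
(n-1)k/n-k+O(1)=-k/n+O(1).
\]
The bound on the degree of $pB$ follows.
\end{proof}

\section{Periodicity of the excess}\label{sec:per}
In this section we prove theorem~\ref{thm:period}. Fix an integer $c\geq0$ and put
\[
k_m=|\dd|+c+nm,\qquad S=\{m\geq0\colon e(\dd+m\un)>c\}.
\]
By definition,
\begin{equation}\label{eq:S}
m\in S\iff\text{$\Lambda_{k_m}$ contains some $P\neq0$ with $\deg_{\dd}P<m$.}
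\end{equation}
To each $m$ we attach the data of section~\ref{sec:lat} for $k=k_m$. We put $\beta_i=b_i-m$ and
\[
x_m=\bigl(k_m,\ (\beta_1,\dotsc,\beta_n),\ pB,\ g(0)\bigr).
\]
By lemma~\ref{lem:bounded}, all the $x_m$ lie in one affine space of finite dimension. Call a subset of $\N$ \emph{algebraic} if it is $\{m\colon x_m\in Y\}$ for a Zariski closed subset $Y$ of this space. The algebraic subsets are the closed sets of a Noetherian topology on $\N$.

Finite sets are algebraic, because $k_m$ is a coordinate. By lemma~\ref{lem:basis}, the vector $(\beta_i)$ takes finitely many values. Its level sets therefore partition $\N$ into finitely many algebraic subsets.

\begin{lem}\label{lem:alg}
For every $\ell\geq0$, the sets
\[
S_\ell^+=\{m\geq0\colon m+\ell\in S\},\quad
S_\ell^-=\{m\geq0\colon m<\ell\text{ or }m-\ell\in S\}
\]
are algebraic.
\end{lem}
\begin{proof}
It is enough to work inside one level set of $(\beta_i)$. Write $k=k_m$, $J=n\ell$, $B=\sum B_it^i$ and $g=\sum g_it^i$. The entries of each $B_i$ are linear functions of $x_m$.

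Write $P=QR$. By \eqref{eq:deg} and \eqref{eq:S}, we have $m+\ell\in S$ if and only if there is a nonzero $Q\in\C[t]^n$ with
\begin{equation}\label{eq:forw}
\deg Q_i<\ell-\beta_i\quad(1\leq i\leq n),\qquad\ord Qg\geq J.
\end{equation}
This is a homogeneous linear system of fixed size in the coefficients of $Q$. By \eqref{eq:gauge}, the $g_i$ with $i\geq1$ are given by
\[
(k+i-B_0)g_i=\sum_{h=1}^iB_hg_{i-h},\qquad
\det(k+i-B_0)=i\prod_s(k+i-\alpha_s)\neq0.
\]
So the entries of the system \eqref{eq:forw} are fixed rational functions of $x_m$, whose denominators vanish at no $x_m$. The existence of a nonzero solution is expressed by the vanishing of minors. After clearing denominators, we see that $S_\ell^+$ is algebraic.

Now let $m\geq\ell$, so that $J\leq k$. The matrix $R$ is invertible over $\C[t,t^{-1}]$, and its rows are a basis of $L_k$. By lemma~\ref{lem:back} and \eqref{eq:gauge}, the elements of $\Lambda_{k-J}$ are therefore the rows $QR$ with $Q\in t^{-J}\C[t]^n$ and $\Pi_{k,J}(\nabla_B)Q\in\OO^n$. Hence $m-\ell\in S$ if and only if there is a nonzero $Q\in t^{-J}\C[t]^n$ with
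\[
\deg Q_i<-\ell-\beta_i\quad(1\leq i\leq n),\qquad\Pi_{k,J}(\nabla_B)Q\in\OO^n.
\]
This is again a homogeneous linear system of fixed size, and its entries are fixed polynomials in $x_m$. So $S_\ell^-$ is the union of an algebraic set and the finite set $\{0,\dotsc,\ell-1\}$.
\end{proof}

\begin{lem}\label{lem:classes}
There is an integer $M\geq1$ such that $S$ is the union of a negligible set and of some complete residue classes $\{m\geq0\colon m\equiv a\bmod M\}$.
\end{lem}
\begin{proof}
Give $\N$ the coarsest topology for which all the $S_\ell^+$ are closed. By lemma~\ref{lem:alg}, it is coarser than a Noetherian topology, so it is Noetherian. The map $\sigma(m)=m+1$ is continuous, since $\sigma^{-1}(S_\ell^+)=S_{\ell+1}^+$. Apply proposition~\ref{prop:bgt} with $x=0$ and $Y=S_0^+=S$, and let $M$ be a common multiple of the differences of the infinite progressions obtained. Each class modulo $M$ then either meets $S$ in a negligible set, or lies in $S$ up to finitely many exceptions.

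It remains to show that there is no exception in the second case. Otherwise, let $m_0$ be the largest element of the class which is not in $S$. The sets
\[
C_h=\bigcap_{i=0}^hS_{iM}^-\qquad(h\geq0)
\]
are algebraic and form a decreasing sequence. The integer $m_0+(h+1)M$ lies in $C_h$, because $m_0+M,\dotsc,m_0+(h+1)M$ lie in $S$. It does not lie in $C_{h+1}$, because $m_0\notin S$. So the sequence decreases strictly, which is impossible in a Noetherian space.
\end{proof}

We now let $c$ vary. Write $S(c)$ for $S$, and $T(c)\subset S(c)$ for the union of the classes given by lemma~\ref{lem:classes}. By proposition~\ref{prop:shid}, the sequence $e(\dd+m\un)$ is bounded, so $S(c)$ is empty for large $c$. Since
\[
e(\dd+m\un)=\#\{c\geq0\colon m\in S(c)\},
\]
the function $\varepsilon(m)=\#\{c\geq0\colon m\in T(c)\}$ has the required properties. This proves theorem~\ref{thm:period}.

For $\dd=0$ we have $V(0)=\{0\}$, so $\varepsilon(0)\leq e(0)=0$. Taking for $M$ a period of $\varepsilon$ gives theorem~\ref{thm:normal}.

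\section{Applications}\label{sec:app}
\subsection{Powers of Atkin's function}\label{sec:atkin}
Put
\[
t=1/j=q+O(q^2),\qquad s=1-1728t=E_6^2/E_4^3.
\]
From \eqref{eq:ram} we get $\De t=tE_6/E_4$, so $\theta=(E_4/E_6)\De$, and
\[
\theta H=-\frac{H^2}{12}+\Bigl(\frac1{2s}-\frac13\Bigr)H-\frac1{12s}.
\]
As $H=1$ at $t=0$, there is a series $\psi\in1+t\C[[t]]$ with $12\,\theta\psi=(H-1)\psi$. It satisfies
\begin{equation}\label{eq:rank2}
\theta\begin{pmatrix}\psi\\ \psi H\end{pmatrix}
=\frac1{12}\begin{pmatrix}-1&1\\-1/s&6/s-5\end{pmatrix}
\begin{pmatrix}\psi\\ \psi H\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:H}
For all integers $n_0,\dotsc,n_r$, the series $s^{n_a}\psi^rH^a$, $0\leq a\leq r$, satisfy \textup{(H)}.
\end{lem}
\begin{proof}
The algebraic independence of $E_2$, $E_4$, $E_6$ shows that $H$ is transcendental over $\C(t)$. This gives the linear independence. The matrix of \eqref{eq:rank2} is nilpotent at $t=0$. The series $\psi^{r-a}(\psi H)^a$ satisfy the $r$th symmetric power of this system, whose matrix is again regular and nilpotent at $0$. The factors $s^{n_a}$ do not change its value at $0$, since $s(0)=1$.
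\end{proof}

At the cusp, theorem~\ref{thm:atkin} follows from theorem~\ref{thm:normal} and lemma~\ref{lem:H}, because $\psi$ is a unit.

Now let $z_0$ be a point of the upper half-plane with $E_4E_6(z_0)\neq0$. Then $t$, $s$ and $\De t$ are holomorphic and nonzero at $z_0$. So $t-t(z_0)$ is a local coordinate, and $t(z_0)$ is an ordinary point of \eqref{eq:rank2}. Take for $\psi$ the local solution of $12\,\theta\psi=(H-1)\psi$ with $\psi(z_0)=1$. The functions $\psi^rH^a$ satisfy (H) in this coordinate, and theorem~\ref{thm:normal} applies again.

\subsection{Forms of bounded depth}
We prove theorem~\ref{thm:qm}. Fix an even integer $w_0\geq\max(0,2r-8)$. For $0\leq a\leq r$, write
\[
w_0-2a=4i_a+6\eta_a,\qquad i_a\in\Z,\quad\eta_a\in\{0,1\},
\]
and put $d_a=\lfloor i_a/3\rfloor+1$. Since $w_0-2a\geq-8$, we have $i_a\geq-3$, and so $d_a\geq0$. For $m\geq0$, the usual basis of the space of modular forms gives
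\[
M_{w_0+12m-2a}=E_4^{i_a+3m}E_6^{\eta_a}\{P(t)\colon\deg P<d_a+m\}.
\]
A monomial of weight $0$ in $E_4^{\pm1}$ and $E_6^{\pm1}$ is a power of $s$. Hence there are integers $n_a$ with
\[
E_2^aE_4^{i_a}E_6^{\eta_a}=E_4^{i_0}E_6^{\eta_0}s^{n_a}H^a.
\]
Take $f_a=s^{n_a}\psi^rH^a$ and $\dd=(d_0,\dotsc,d_r)$. By \eqref{eq:dec},
\[
\qm{w_0+12m}r=E_4^{i_0+3m}E_6^{\eta_0}\psi^{-r}\,V(\dd+m\un).
\]
The factor in front is a unit of $\C[[t]]=\C[[q]]$. Therefore, for $w=w_0+12m$,
\[
\nu(w,r)=\delta(w,r)-1+e(\dd+m\un).
\]
By lemma~\ref{lem:H}, theorem~\ref{thm:period} applies. Using it for the six smallest values of $w_0$ proves theorem~\ref{thm:qm}.

\subsection{The weight sixteen}
\begin{lem}\label{lem:16}
For $r\geq8$ we have $\delta(16,r)=10$ and $\nu(16,r)=9$.
\end{lem}
\begin{proof}
The space consists of all quasimodular forms of weight $16$, and has dimension $10$. Let $G_k$ be the multiple of $E_k$ whose coefficient of $q$ is $1$. The space contains $E_{16}$, whose constant term is nonzero. It also contains the nine forms
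\[
\De^aG_{16-2a}\quad(1\leq a\leq7),\qquad\De^2\Delta,\qquad E_4\Delta,
\]
whose constant terms are zero. It suffices to prove that the coefficients $c(1),\dotsc,c(9)$ of these nine forms make an invertible matrix. We do so modulo $19$.

Put $(x,y,u,v)=(c(2),c(3),c(5),c(7))$. For each of the nine forms, the Hecke relations give $c(1)=1$ and
\[
c(4)=x^2-2^{15},\quad c(6)=xy,\quad c(8)=x^3-2^{16}x,\quad c(9)=y^2-3^{15}.
\]
For $\De^aG_{16-2a}$ and a prime $\ell$ we have $c(\ell)=\ell^a+\ell^{15-a}$. The coefficients of index $2,3,5,7$ are $-24$, $252$, $4830$, $-16744$ for $\Delta$, and $216$, $-3348$, $52110$, $2822456$ for $E_4\Delta$. Modulo $19$ we obtain the following nine points.
\[
\begin{array}{c|rrrrrrr|rr}
 &a=1&2&3&4&5&6&7&\De^2\Delta&E_4\Delta\\ \hline
x&8&7&0&-7&-8&6&4&-1&7\\
y&7&4&0&-4&-7&6&8&7&-4\\
u&-5&4&3&4&-5&8&1&5&-7\\
v&-1&-1&2&-1&-1&2&-1&2&6
\end{array}
\]
We must show that no nonzero $\mathbb{F}_{19}$-linear combination of $1$, $x$, $y$, $u$, $v$, $x^2$, $xy$, $y^2$, $x^3$ vanishes at all of them.

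The first five points are permuted by $(x,y)\mapsto(-x,-y)$. They impose two independent conditions on the odd part of the combination, and three on the even part. So the combinations vanishing at these points form a space of dimension $4$. Substitution shows that a basis is
\begin{align*}
&x^3-4x+2y, && x^2+8(u-3),\\
&xy+(u-3)-3(v-2), && y^2-9(u-3)-4(v-2).
\end{align*}
The values of these polynomials at the last four points are the rows of
\[
\begin{pmatrix}-5&0&3&-9\\7&0&1&-1\\-2&-2&-5&-7\\3&7&7&-5\end{pmatrix}.
\]
Its determinant is $2914\equiv7\pmod{19}$.
\end{proof}

\subsection{The Kaneko--Koike conjecture}
We prove corollary~\ref{cor:KK}, by comparing the conjecture with the equality
\begin{equation}\label{eq:sharp}
\nu(w,r)=\delta(w,r)-1.
\end{equation}

Suppose that the conjecture holds for $(w,r)$, with extremal form $F$. If a nonzero $G\in\qm wr$ had larger order, then $F+\lambda G$ would be extremal for all $\lambda$ with at most one exception, against uniqueness. So \eqref{eq:sharp} holds.

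Conversely, \eqref{eq:sharp} gives a form of order $\delta(w,r)-1$ in $\qm wr$, unique up to a scalar. For large $w$ its depth is exactly $r$. Indeed, $\nu(w,r-1)-\delta(w,r-1)$ is bounded, while $\delta(w,r)-\delta(w,r-1)$ tends to infinity.

By theorem~\ref{thm:qm}, the set of weights satisfying the conjecture therefore differs by a negligible set from $\{w\geq0\colon\varepsilon_r(w)=0\}$. So it has a rational density. This density is positive as soon as \eqref{eq:sharp} holds for one even $w\geq\max(0,2r-8)$, since then $\varepsilon_r(w)=0$. In particular, it is positive if the conjecture holds for one weight.

Finally, for $r\leq4$ the equality \eqref{eq:sharp} is Pellarin's theorem. For $5\leq r\leq8$ it holds with $w=8$, because $\qm8r=\qm84$. For $9\leq r\leq12$ it holds with $w=16$, by lemma~\ref{lem:16}. In these last two cases $w\geq2r-8$, and the corollary follows.

\end{document}
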